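\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathfrak H}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Modular forms of degree 2 with character]{Restriction to the diagonal and modular forms of degree 2 with character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cl\'ery, Faber and van der Geer showed that for $j\le 10$ the Siegel modular forms of degree $2$ and weight $(j,k)$ with character form free modules over the ring of scalar-valued forms of even weight, and they found the weights of the generators. We prove this by restriction to the diagonal, without dimension formulas and without machine computation. We also give a short proof of their formula for the order of vanishing of a form defined by a covariant, with a normalization that is needed in the vector-valued case.
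\end{abstract}
\maketitle

\section{Introduction}
In \cite{CFG2} Cl\'ery, Faber and van der Geer study the spaces $M_{j,k}(\Gamma_2,\epsilon)$ of modular forms of weight ${\rm Sym}^j\otimes\det^k$ on $\Gamma_2={\rm Sp}(4,\ZZ)$ with the quadratic character $\epsilon$. Summing over odd or over even $k$ gives modules $\mathcal M_j^{\rm odd}(\Gamma_2,\epsilon)$ and $\mathcal M_j^{\rm ev}(\Gamma_2,\epsilon)$ over Igusa's ring
$$R=\CC[E_4,E_6,\chi_{10},\chi_{12}]$$
of scalar-valued forms of even weight. Their main result is that these modules are free for $j=0,2,\dots,10$, with generators for the following values of $k$.

\begin{center}\footnotesize
\begin{tabular}{|c|l|l|}\hline
$j$ & $k$ odd & $k$ even\\ \hline
0 & 5 & 30\\
2 & 9, 11, 17 & 16, 22, 24\\
4 & 9, 11, 13, 15, 17 & 14, 16, 18, 20, 22\\
6 & 3, 5, 11, 13, 17, 19, 21 & 8, 10, 12, 16, 18, 24, 26\\
8 & 5, 7, 9, 9, 11, 13, 15, 17, 23 & 4, 10, 12, 14, 16, 18, 18, 20, 22\\
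10 & 5, 7, 9, 9, 11, 11, & 8, 10, 10, 12, 12, 14,\\
 & 13, 13, 15, 15, 17 & 14, 16, 16, 18, 20\\ \hline
\end{tabular}

\smallskip Table 1
\end{center}

Their proof takes the Hilbert--Poincar\'e series from the dimension formulas of Tsushima and Bergstr\"om and from vanishing results in low weight. The $72$ generators are then exhibited, nearly all as covariants of binary sextics, and ten wedge products are computed from Fourier expansions. For $j=10$ the covariants are too large to be printed. The modules without character were likewise determined by constructing generators, in work of Satoh, Ibukiyama, van Dorp, Kiyuna and Takemori \cite{Satoh,Ibu1,vD,Kiyuna,Takemori}.

Here we obtain the whole table from elliptic modular forms. For $4\le j\le10$ the restrictions of our forms to $\HH_1\times\HH_1$ lie in free modules over $R/(\chi_{10})$ whose bases can be written down at once. A local argument gives the image of the restriction map in large weight, and local cohomology then gives it in every weight. For $j=4,6,8$ the map is onto; for $j=10$ the image is cut out by one linear condition. The dimension formulas are a consequence. For $j=4,6,8$ the theorems without character follow as well. Unlike \cite{CFG2}, the method does not express the generators as covariants.

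Restricting to the diagonal and dividing by $\chi_5$ is Freitag's way of proving Igusa's theorem \cite{Fr1}. For vector-valued forms the surjectivity of the restriction map, or Witt operator, was studied by Ibukiyama and Wakatsuki \cite{IW}; see also \cite{Ibu2} and \cite[\S3]{CG1}. This is the work closest to ours, though we do not use its results. The descent from large weight is the argument behind Horrocks' splitting criterion \cite{Horrocks}. Cohen--Macaulayness, duality and restriction to a divisor were recently combined for scalar-valued forms of genus three in \cite{CG3}.

The last section is independent of the structure theorems. It treats the other result of \cite{CFG2}, on the order of vanishing along the diagonal.

\section{Modular forms of degree 2}
We fix notation and list the classical facts that we use. Let $j$ be even and let $V$ be the space of binary forms of degree $j$ in $x,y$. We write $\tau=\left(\begin{smallmatrix}\tau_1&z\\ z&\tau_2\end{smallmatrix}\right)\in\HH_2$ and put $q_1=e^{2\pi i\tau_1}$, $q_2=e^{2\pi i\tau_2}$. Given $k\in\ZZ$ and $\delta\in\{0,1\}$, a $V$-valued function $F$ is called \emph{invariant} under $\gamma=(a,b;c,d)\in\Gamma_2$ if
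$$F(\gamma\tau)(x,y)=\epsilon(\gamma)^\delta\det(c\tau+d)^k\,F(\tau)\big((x,y)(c\tau+d)\big).$$
Every $F$ is invariant under $-1$. The holomorphic $\Gamma_2$-invariant functions form $M_{j,k}(\Gamma_2,\epsilon^\delta)$, and we put
$$M=\oplus_k M_{j,k}(\Gamma_2,\epsilon),\qquad M'=\oplus_k M_{j,k}(\Gamma_2).$$
Thus $M$ is the direct sum of the two modules of the introduction.

The character $\epsilon$ is $-1$ on the translation of any one of $\tau_1,z,\tau_2$ by $1$. On ${\rm SL}(2,\ZZ)^2$ it is the character of $\eta^{12}\otimes\eta^{12}$, and on ${\rm GL}(2,\ZZ)$ it is the sign character of ${\rm GL}(2,\ZZ/2\ZZ)\cong\mathfrak S_3$, see \cite{Maass}. So a modular form has an expansion
$$F=\sum_T a(T)\,q^T,\qquad q^T=q_1^n\,e^{2\pi i lz}\,q_2^m,$$
over the positive semi-definite forms $T=nx^2+lxy+my^2$ with $n,l,m\in\delta/2+\ZZ$. For each substitution $U\in{\rm GL}(2,\ZZ)$ we have
\begin{equation}\label{fourier}
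a(T\circ U)=\epsilon(U)^\delta\det(U)^k\;a(T)\circ U .
\end{equation}
Call $v\in V$ \emph{admissible} for $T$ if $v=\epsilon(U)^\delta\det(U)^k\,v\circ U$ for all $U\in\Aut(T)$. In that case there is a unique series $\Theta_{T,v}$ that is supported on the class of $T$, has coefficient $v$ at $T$ and satisfies \eqref{fourier}. Its coefficients grow polynomially, so it converges on $\HH_2$.

From the scalar-valued theory \cite{Igusa,Fr1,vdG} we need the following. The form $\chi_5=\sqrt{\chi_{10}}$ has character $\epsilon$; it vanishes simply on the orbit of the diagonal $z=0$ and nowhere else. On the diagonal $E_4,E_6,\chi_{12}$, suitably normalized, become $e_4\otimes e_4$, $e_6\otimes e_6$, $\Delta\otimes\Delta$, where $e_4,e_6,\Delta$ are the usual forms on $\Gamma_1={\rm SL}(2,\ZZ)$. The forms of odd weight without character make up $\chi_{35}R$. An element $\ne\pm1$ of $\Gamma_2$ that fixes a divisor of $\HH_2$ pointwise acts as an involution, and $\chi_{35}$ vanishes on that divisor.

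Finally, let $X={\rm Proj}(R)$ be the Satake compactification. Invariant holomorphic functions over open subsets of $X$ form a coherent analytic sheaf $\mathcal F_k$, see \cite[\S10]{BB}. We have $\mathcal F_{k+60}=\mathcal F_k\otimes\mathcal O_X(60)$ with $\mathcal O_X(60)$ an ample line bundle. So $M$ and $M'$ are finitely generated, and $\mathcal F_k$ is generated by modular forms for $k\gg0$. A germ of $\mathcal F_k$ at a point $p$ is given by a holomorphic function near $p$ that is invariant under the stabilizer. At the boundary this means the following (cf.\ \cite{Fr2}).
\begin{itemize}
\item For $p=(\tau_1^0,i\infty)$ the function is defined for $\tau_1$ near $\tau_1^0$ and $\det{\rm Im}\,\tau$ large. The stabilizer is the semidirect product of the Heisenberg group $\mathcal N$ and a finite subgroup of $\Gamma_1\times\Gamma_1$. Here $\mathcal N$ is generated by the translations in $z$ and $\tau_2$ and the substitution $y\mapsto y+x$.
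\item For $p=(i\infty,i\infty)$ every convergent Fourier series satisfying \eqref{fourier} defines a germ.
\end{itemize}

\section{Restriction to the diagonal}
In this section and the next we assume $4\le j\le10$. We write $WF=F|_{z=0}$. The stabilizer of the diagonal is $\Gamma_{1,1}=(\Gamma_1\times\Gamma_1)\rtimes\ZZ/2\ZZ$. Consider holomorphic $\Gamma_{1,1}$-invariant functions on $\HH_1\times\HH_1$ of the form
$$f=\sum_{r+s=j}f_{r,s}\,x^ry^s=\sum_{n,m\ge\delta/2}c(n,m)\,q_1^nq_2^m .$$
Invariance means that $f_{r,s}$ has weights $k+r$ and $k+s$ in the two variables, has the character of $(\eta^{12}\otimes\eta^{12})^\delta$, and satisfies
\begin{equation}\label{swap}
f_{s,r}(\tau_2,\tau_1)=(-1)^{k+\delta}f_{r,s}(\tau_1,\tau_2).
\end{equation}
In particular only monomials $x^ry^s$ with $r\equiv k \pmod 2$ occur. Let $\pr:V\to V$ be the projection that deletes the other monomials. We define two spaces of such functions:
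\begin{align*}
A_k&=\{f:\ x^j\text{ occurs in no }c(\tfrac12,m)\} && (\delta=1),\\
B_k&=\{f:\ c(0,m)\in\CC\,y^j\text{ for all }m\} && (\delta=0).
\end{align*}
Then $A=\oplus A_k$ and $B=\oplus B_k$ are modules over $\overline R=R/(\chi_{10})$.

For $f\in A_k$ let $c_s$ be the coefficient of $x^{j-s}y^s$ in $c(\frac12,\frac12)$. By \eqref{swap} this vector is determined by the \emph{coordinates} $c_1,c_3,\dots$ with $s\le j/2$ if $k$ is odd, and $c_2,c_4,\dots$ with $s<j/2$ if $k$ is even. For $j\le8$ we put $A^\circ=A$. For $j=10$ we let $A^\circ\subset A$ be the submodule defined by
\begin{equation}\label{cond}
48c_1-25c_3+10c_5=0\quad(k\text{ odd}),\qquad 14c_2-9c_4=0\quad(k\text{ even}).
\end{equation}

\begin{lemma}\label{into}
We have $W(M)\subseteq A^\circ$ and $W(M')\subseteq B$.
\end{lemma}
\begin{proof}
We apply \eqref{fourier} to $c(n,m)=\sum_l a(nx^2+lxy+my^2)$. For $\delta=0$ the vector $c(0,m)=a(my^2)$ is fixed by $x\mapsto x+y$, so it is a multiple of $y^j$. For $\delta=1$ and $n=\frac12$ the substitution $x\mapsto x-2ly$ changes $l$ into $-l$, has $\epsilon=-1$ and preserves the coefficient of $x^j$. So these coefficients cancel in pairs.

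Next, $c(\frac12,\frac12)=2\pr(v)$ with $v=a(Q/2)$ and $Q=x^2+xy+y^2$. The group $\Aut(Q)$ is dihedral of order $12$, and on it $\epsilon=\det$. Hence the admissible vectors for $Q/2$ are the forms of degree $j$ in $\CC[Q,P]$ for $k$ odd and in $J\,\CC[Q,P]$ for $k$ even, where
$$P=x^2y^2(x+y)^2,\qquad J=xy(x^2-y^2)(2x+y)(x+2y).$$
Their projections have the following coordinates.
\begin{center}\footnotesize
\begin{tabular}{|c|ll|l|}\hline
$j$ & \multicolumn{2}{l|}{$k$ odd} & $k$ even\\ \hline
4 & $Q^2$: $(2)$ & & no coordinates\\
6 & $Q^3$: $(3,7)$ & $P$: $(0,2)$ & $J$: $(5)$\\
8 & $Q^4$: $(4,16)$ & $QP$: $(0,3)$ & $JQ$: $(7)$\\
10 & $Q^5$: $(5,30,51)$ & $Q^2P$: $(0,4,10)$ & $JQ^2$: $(9,14)$\\ \hline
\end{tabular}

\smallskip Table 2
\end{center}
These span the whole coordinate space for $j\le 8$, and the hyperplane \eqref{cond} for $j=10$.
\end{proof}

\begin{proposition}\label{large}
For $k\gg0$ we have $W(M_k)=A^\circ_k$ and $W(M'_k)=B_k$.
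\end{proposition}
\begin{proof}
The conditions defining $A_k^\circ$ or $B_k$ are local on the compactification ${\rm Sym}^2(\mathbb P^1)$ of $\Gamma_{1,1}\backslash\HH_1^2$, which maps finitely and injectively to $X$. So these spaces are the global sections of coherent sheaves $\mathcal G_k$ on $X$ with $\mathcal G_{k+60}=\mathcal G_k\otimes\mathcal O_X(60)$. For large $k$ the sheaf $\mathcal F_k$ is globally generated, and Lemma \ref{into} gives a map $W:\mathcal F_k\to\mathcal G_k$. By Serre's vanishing theorem it suffices to lift a germ $f$ of $\mathcal G_k$ at each point $p$. At the boundary it is enough to do so up to arbitrarily high order in the $q_i$. Indeed, the $V$-valued convergent $q$-series form a finite $\mathcal O_{X,p}$-module, in which the submodule $W(\mathcal F_{k,p})$ is closed by Krull's intersection theorem.

\smallskip
\emph{Interior points.} The stabilizer of a point of the diagonal lies in $\Gamma_{1,1}$, because the factors of a principally polarized product are unique. Extend $f$ to be independent of $z$ and average over the stabilizer.

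\smallskip
\emph{The points $(\tau_1^0,i\infty)$.} Write $f=\sum f_m(\tau_1)q_2^m$. It suffices to extend each term to an $\mathcal N$-invariant function, since we can then average over the finite group. By \eqref{swap} the term $f_0$ is a multiple of $x^j$, so it is itself $\mathcal N$-invariant. For $m>0$ let $\vartheta(\tau_1,z)$ be the odd Jacobi theta function, let $\wp(\tau_1,z)$ be the Weierstrass function, and put
$$\theta_{1/2}=\vartheta,\qquad \theta_m=\vartheta^{2m}\,\partial_z^{2m-2}\wp\quad(m\ge1).$$
The scalar function $\theta_mq_2^m$ is holomorphic and $\mathcal N$-invariant. The operator $D=x\,\partial_z+2y\,\partial_{\tau_2}$ commutes with $\mathcal N$, as it multiplies $q^T$ by $2\pi i\,\partial T/\partial y$. This gives $\mathcal N$-invariant functions (cf.\ \cite{IK})
$$x^{j-s}D^s(\theta_m\,q_2^m)\qquad(0\le s\le j).$$
For $m\ge1$ we have $\theta_m(\tau_1,0)\neq0$, so for every $\tau_1$ the $s$th function has degree exactly $s$ in $y$ at $z=0$. Thus $f_mq_2^m$ is a combination of their restrictions, with coefficients holomorphic in $\tau_1$. For $m=\frac12$ and $s\ge1$ the degree is exactly $s-1$, because $\vartheta$ has a simple zero. This suffices, since $y^j$ does not occur in $f_{1/2}$.

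\smallskip
\emph{The point $(i\infty,i\infty)$.} Choose a nonzero coefficient $c(n,m)$ of $f$ with $n\le m$ and $n+m$ minimal. Then $m>0$, since $c(0,0)\in\CC x^j\cap\CC y^j=0$. The form $T=nx^2+\frac\delta2xy+my^2$ is reduced. So the forms of least trace in its class arise from it by $x\mapsto-x$ and $x\leftrightarrow y$. For admissible $v$ the series $W\Theta_{T,v}$ therefore consists of $2^\delta\pr(v)\,q_1^nq_2^m$, its mirror image under \eqref{swap} if $n<m$, and terms of higher total degree. By induction it suffices to find an admissible $v$ with $\pr(v)=c(n,m)$.

If $n\neq\frac12$, then $c(n,m)$ is itself admissible. For $n=0$ this holds because it is a multiple of $y^j$ and $k$ is even. For $n\ge1$ it holds because $\Aut(T)$ consists of signed permutations of $x,y$, and these lie in $\Gamma_{1,1}$.

If $n=\frac12<m$, then $\Aut(T)$ is generated by $-1$ and $x\mapsto-x-y$. For $0\le r<j$ with $r\equiv k\pmod 2$ the vector $(2x+y)^{r+1}y^{j-r-1}$ is admissible, and its projection has degree exactly $r$ in $x$. As $x^j$ does not occur in $c(\frac12,m)$, a combination of these vectors will do.

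If $n=m=\frac12$, we use Table 2.
\end{proof}

\section{Modules of forms on the diagonal}
Let $L_d=\oplus_w M_{w+d}(\Gamma_1)\otimes M_w(\Gamma_1)$, graded by $w$.

\begin{lemma}\label{segre}
For $d=0,2,4,6,8$ the $\overline R$-module $L_d$ is free on the following two elements.
\begin{center}\footnotesize\upshape
\begin{tabular}{|c|ll|l|}\hline
$d$ & \multicolumn{2}{l|}{basis} & $w$\\ \hline
0 & $1\otimes1$ & $e_4^3\otimes e_6^2-e_6^2\otimes e_4^3$ & 0, 12\\
2 & $e_6\otimes e_4$ & $e_4^2\otimes e_6$ & 4, 6\\
4 & $e_4\otimes1$ & $e_6^2\otimes e_4^2$ & 0, 8\\
6 & $e_6\otimes1$ & $e_4^3\otimes e_6$ & 0, 6\\
8 & $e_4^2\otimes1$ & $e_6^2\otimes e_4$ & 0, 4\\ \hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Over $\CC[E_4,E_6]$ the module is free on the monomials divisible by neither $e_4\otimes e_4$ nor $e_6\otimes e_6$. Since $0\le d<10$, these have the form $e_4^\alpha\otimes e_6^\beta$ or $e_6^\beta\otimes e_4^\alpha$. Those of the first type form one chain under multiplication by $u=e_4^3\otimes e_6^2$, and those of the second type one chain under $u'=e_6^2\otimes e_4^3$. Modulo $(E_4,E_6)$ the form $\chi_{12}$ acts as a nonzero multiple of $u+u'$. Moreover $u'$ kills the first chain and $u$ the second, except for the element $1\otimes1$. So for $d>0$ the quotient is free over $\CC[\chi_{12}]$ on the first members of the two chains. For $d=0$ it is free on $1$ and $u-u'$.
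\end{proof}

By \eqref{swap} an element of $A$ or $B$ is given by its components $f_{0,j}$ and $f_{r,s}$ with $r\ge s>0$. We divide each by the power of $\eta^{12}$ in either variable that the definitions prescribe. The components then range independently over the following spaces, where $M_w=M_w(\Gamma_1)$:
$$\begin{array}{c|cc}
 & f_{0,j} & f_{r,s}\\ \hline
A_k & M_{k-6}\otimes M_{k+j-18} & M_{k+r-6}\otimes M_{k+s-6}\\
B_k & M_{k}\otimes M_{k+j-12} & M_{k+r-12}\otimes M_{k+s-12}
\end{array}$$
For $r=s$ we take only the part on which the exchange of factors acts by $(-1)^{s+\delta}$. Up to shifts, $A$ and $B$ are thus direct sums of $L_{12-j}$, of $L_{j-2},\dots,L_2$, and of one half of $L_0$. As $4\le j\le10$, Lemma \ref{segre} applies to every summand. So \emph{$A$ and $B$ are free over $\overline R$}. The weights $k$ of their generators, summand by summand, are as follows.

\begin{center}\footnotesize
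\begin{tabular}{|c|l|l|}\hline
$j$ & $A$ & $B$\\ \hline
4 & 14,18; 9,11; 16 & 8,12; 15,17; 10\\
6 & 12,18; 5,13; 8,10; 3 & 6,12; 11,19; 14,16; 21\\
8 & 10,18; 5,11; 4,12; 7,9; 14 & 4,12; 11,17; 10,18; 13,15; 8\\
10 & 12,14; 5,9; 4,10; 3,11; 6,8; 1 & 6,8; 11,15; 10,16; 9,17; 12,14; 19\\ \hline
\end{tabular}

\smallskip Table 3
\end{center}

\section{Duality and local cohomology}
Let $(\ ,\ )$ be the nondegenerate ${\rm SL}(2)$-invariant pairing on $V$, the $j$th transvectant. If $F\in M_k$ and $G\in M_{k'}$ with $k+k'$ odd, then $(F,G)$ has odd weight $k+k'+j$ and no character. So $(F,G)/\chi_{35}$ lies in $R$.

\begin{proposition}\label{dual}
For every even $j$ this pairing identifies each of $\mathcal M_j^{\rm odd}(\Gamma_2,\epsilon)$ and $\mathcal M_j^{\rm ev}(\Gamma_2,\epsilon)$ with the $R$-dual of the other. Thus $M\cong M^*={\rm Hom}_R(M,R)$, with $M_k$ corresponding to $(M^*)_{k+j-35}$.
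\end{proposition}
\begin{proof}
Let $\ell$ be a homogeneous $R$-linear form on one of the two modules. By global generation that module contains $j+1$ forms whose values at a general point are a basis of $V$. By Cramer's rule they span the module over the fraction field of $R$. So there is a unique meromorphic $G$ with $(F,G)=\chi_{35}\,\ell(F)$ for all $F$, and it has the required weight and character. We must show that $G$ is holomorphic at a general point of any divisor of $\HH_2$.

By global generation, $(F,G)$ is a holomorphic multiple of $\chi_{35}$ for each germ $F$ of $\mathcal F_k$, with $k$ large of the right parity. If the stabilizer of the point is $\pm1$, every constant $v\in V$ is such a germ and we are done. Otherwise the stabilizer is $\{\pm1,\pm\sigma\}$, and the divisor has a local equation $\xi$ with $\sigma^*\xi=-\xi$. Write $v|\sigma$ for the transform of $v$ under $\sigma$. Then $v+v|\sigma$ and $\xi(v-v|\sigma)$ are invariant germs. Hence $\xi\cdot(v,G)$ is divisible by $\chi_{35}$, and so by $\xi$.
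\end{proof}

We write $H^i$ for local cohomology with respect to the irrelevant ideal of $R$, see \cite[\S\S3.5, 3.6]{BH}. For a finitely generated graded module these groups vanish in large degree. For a free $\overline R$-module they vanish when $i\le2$.

\begin{lemma}\label{local}
We have $H^0(M)=H^1(M)=0$. The module $H^2(M)$ has finite length, and $H^2(M)_k$ embeds in the dual of $H^3(M)_{3-j-k}$.
\end{lemma}
\begin{proof}
A free resolution $P_\bullet$ of $M$ gives an exact sequence $0\to M^*\to P_0^*\to P_1^*\to Z\to0$, where $Z/\Ext^1(M,R)$ embeds in $P_2^*$. Hence $H^0(M^*)=H^1(M^*)=0$ and $H^2(M^*)=H^0(Z)\subseteq\Ext^1(M,R)$. The weights of $R$ add up to $32$, so by local duality $\Ext^1(M,R)_n$ is dual to $H^3(M)_{-32-n}$. Now take $n=k+j-35$ and apply Proposition \ref{dual}.
\end{proof}

Let $4\le j\le10$ and put $\overline M=M/\chi_{10}M$. The kernel of $W$ is $\chi_5M'$ on $M$ and $\chi_5M$ on $M'$. This gives an exact sequence
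\begin{equation}\label{ext}
0\to W(M')(-5)\to\overline M\to W(M)\to0 ,
\end{equation}
where $(-5)$ raises the weights by $5$.

\begin{lemma}\label{descent}
The module $H^2(\overline M)$ embeds in $H^1(A/A^\circ)$. If $H^2(M)=0$, then $W(M)=A^\circ$ and $W(M')=B$.
\end{lemma}
\begin{proof}
By Proposition \ref{large} the quotients $A^\circ/W(M)$ and $B/W(M')$ have finite length. Since $A$ and $B$ are free over $\overline R$, we get $H^2(W(M'))=0$ and $H^2(W(M))=H^2(A^\circ)=H^1(A/A^\circ)$. The first claim now follows from \eqref{ext}.

If $H^2(M)=0$, then $H^1(\overline M)=0$. As $H^0(W(M))$ and $H^2(W(M'))$ vanish, \eqref{ext} gives $H^1(W(M))=H^1(W(M'))=0$. But the two quotients of finite length embed in these groups.
\end{proof}

\section{The cases $j=0$ and $j=2$}
\begin{theorem}
For $j=0,2$ the modules $\mathcal M_j^{\rm odd}(\Gamma_2,\epsilon)$ and $\mathcal M_j^{\rm ev}(\Gamma_2,\epsilon)$ are free with generators of the weights in Table 1.
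\end{theorem}
\begin{proof}
By Proposition \ref{dual} it suffices to treat odd $k$; the even weights are then $35-j-k$. A scalar-valued form of odd weight vanishes on the diagonal, so $\mathcal M_0^{\rm odd}(\Gamma_2,\epsilon)=R\,\chi_5$. Its dual is generated by $\chi_{30}=\chi_{35}/\chi_5$.

For $j=2$ we use the bracket of \cite{Satoh} and argue as in Saito's criterion \cite{Saito}. Put $\partial=x^2\partial_{\tau_1}+xy\,\partial_z+y^2\partial_{\tau_2}$. For $\phi=E_4,E_6,\chi_{12}$, of weight $w$, the forms
$$5\chi_5\,\partial\phi-w\,\phi\,\partial\chi_5=\phi\,\chi_5\,\partial\log(\phi^5/\chi_5^w)$$
have character $\epsilon$ and weights $(2,9)$, $(2,11)$, $(2,17)$. Their determinant has weight $40$. It is nonzero because the three modular functions $\phi^5/\chi_5^w$ are algebraically independent.

For odd $k$ the coefficients of $x^2$ and $y^2$ vanish on the diagonal. So the determinant of any three forms of odd weight lies in $\chi_{10}\mathcal M_0^{\rm ev}(\Gamma_2,\epsilon)=R\,\chi_{10}\chi_{30}$. Our determinant generates this module, and by Cramer's rule the three brackets are a basis.
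\end{proof}

\section{The cases $j=4,6,8$}
\begin{theorem}
For $j=4,6,8$ the modules $\mathcal M_j^{\rm odd}(\Gamma_2,\epsilon)$ and $\mathcal M_j^{\rm ev}(\Gamma_2,\epsilon)$ are free with generators of the weights in Table 1.
\end{theorem}
\begin{proof}
Here $A^\circ=A$, so $H^2(\overline M)=0$ by Lemma \ref{descent}. Thus multiplication by $\chi_{10}$ is surjective on $H^2(M)$. This module has finite length, so it is zero. By the same lemma $\overline M$ is an extension of $A$ by $B(-5)$, hence free over $\overline R$. Since $\chi_{10}$ is not a zero divisor on $M$, a homogeneous basis lifts to an $R$-basis of $M$. Its weights are those of $A$ in Table 3 together with those of $B$ increased by $5$.
\end{proof}

\begin{remark}
It follows that $M'/\chi_{10}M'$ is an extension of $B$ by $A(-5)$. So $M'$ is free too, with the weights of $B$ and those of $A$ increased by $5$. This recovers the module structures found in \cite{Ibu1,vD,Kiyuna} for $j=4,6,8$.
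\end{remark}

\section{The case $j=10$}
\begin{theorem}
The modules $\mathcal M_{10}^{\rm odd}(\Gamma_2,\epsilon)$ and $\mathcal M_{10}^{\rm ev}(\Gamma_2,\epsilon)$ are free with generators of the weights in Table 1.
\end{theorem}
\begin{proof}
Put $K=A/A^\circ$ and $\Sigma=\{1,3,4,5,6,\dots\}$. By Table 3 we have $A_k=0$ for $k\notin\Sigma$. The generators of $A$ of weight $1,3,4,6$ each have exactly one nonzero coordinate, so they violate \eqref{cond}. So do their products with powers of $E_4$. Hence for $k\in\Sigma$ the space $K_k$ is a line and $E_4:K_k\to K_{k+4}$ is bijective. As $K$ is killed by $\chi_{10}$, $\chi_{12}$ and $E_4^3-E_6^2$, we have $H^1(K)=K[1/E_4]/K$. This vanishes in the degrees $k\in\Sigma$.

By Lemma \ref{descent} the middle term of the exact sequence
$$H^2(M)_{k-10}\to H^2(M)_k\to H^2(\overline M)_k\to H^3(M)_{k-10}\to H^3(M)_k$$
is therefore zero for $k\in\Sigma$. Descending induction gives $H^3(M)_{k-10}=0$ for $k\in\Sigma$. If $k\notin\Sigma$, then $3-k\in\Sigma$, so $H^3(M)_{-7-k}=0$ and Lemma \ref{local} gives $H^2(M)_k=0$. For $k\in\Sigma$ the first arrow is onto, and ascending induction gives $H^2(M)_k=0$ as well.

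So $H^2(M)=0$, and $\overline M$ is an extension of $A^\circ$ by $B(-5)$. Write the Hilbert--Poincar\'e series of $M$ as $N(t)/(1-t^4)(1-t^6)(1-t^{10})(1-t^{12})$. The series of $K$ is $(t+t^4)/(1-t^2)$. Thus $N$ is the contribution of $A\oplus B(-5)$ from Table 3, minus
$$(t+t^3+t^4+t^6)(1-t^6)(1-t^{12}).$$
This removes the weights $1,3,4,6,19,21,22,24$ and adds $7,9,10,12,13,15,16,18$. We find that $N=\sum t^k$, with $k$ running through the entries of Table 1 for $j=10$. In particular $N(1/t)=t^{-25}N(t)$.

Since $M$ has depth at least $3$, it has a free resolution $0\to P_1\to P_0\to M\to0$. In the exact sequence
$$0\to M^*\to P_0^*\to P_1^*\to\Ext^1(M,R)\to0$$
the numerators of the two middle terms differ by $N(1/t)$. By Proposition \ref{dual} the numerator of $M^*$ is $t^{-25}N(t)$, which is the same. Hence $\Ext^1(M,R)=0$, the resolution splits, and $M$ is free. The weights of a basis are the exponents in $N$.
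\end{proof}

\section{The order of vanishing}
Let $C\neq0$ be a covariant of binary sextics, of degree $a$ in the coefficients and degree $b$ in $x,y$. It defines the meromorphic modular form $\nu(C)=C(\chi_{6,3}/\chi_5)$. Up to a constant, $\chi_{6,3}$ is the product of the gradients of the six odd theta functions, viewed as linear forms in $x,y$; see \cite{CFG1} and \cite[\S3]{CG2}. The latter paper also gives a holomorphy criterion in level two.

In \cite[\S4]{CFG2} the order of $C$ along an exceptional divisor $E_3$ over the sextics with a triple root is calculated on the family
$$g_t=(x^3+ct^2xy^2+c^2t^3y^3)\,h(x,y),$$
with $c$ a general constant and $h$ a general cubic. We write $C(g_t)=\sum_iC_i(t)\,x^{b-i}y^i$ and put
$$\ord_{E_3}(C)=\min_i\Big(\ord_tC_i+\frac{b-2i}4\Big).$$
For invariants this is the order used there. For $b>0$ the terms $(b-2i)/4$ are not written in \cite{CFG2}, but Theorem 1 of that paper fails without them, see Remark \ref{shift}. With them it reads as follows.

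\begin{theorem}
The order of $\nu(C)$ along the diagonal is $2\ord_{E_3}(C)-a$.
\end{theorem}
\begin{proof}
For cubics $p,h$ with indeterminate coefficients write
$$C\big(p(x,zy)\,h(zx,y)\big)=z^v\,I(p,h)+O(z^{v+1}),\qquad I\neq0 .$$
The formula stays valid if $p$ and $h$ depend holomorphically on $z$, with $I$ evaluated at $z=0$. The substitution $x\mapsto x+\alpha zy$ shows that the condition $I(p,h)\neq0$ is unchanged when $p$ is replaced by $p(x+\alpha y,y)$. The substitution $(x,z)\mapsto(x/\mu,\mu z)$ shows the same for $p(x,\mu^2y)$. Symmetric statements hold for $h$. So if $p(x,1)$ and $h(1,y)$ have three distinct roots each, the condition depends only on the isomorphism classes of the two elliptic curves they define. It holds for a general pair of elliptic curves.

By covariance, $\ord_{E_3}(C)$ is the order in $t$ of $C$ on the sextic $g_t(t^{1/4}x,t^{-1/4}y)$. For $t=z^2$ this sextic is $p(x,zy)h(zx,y)$ with $p=x^3+cxy^2+c^2y^3$. The two elliptic curves are general, so $2\ord_{E_3}(C)=v$.

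Let $\vartheta_*$ run through the three even Jacobi theta functions. By the heat equation, three of the odd theta functions of degree $2$ are
$$\vartheta(\tau_1,u_1)\,\vartheta_*(\tau_2,u_2)+\frac z{2\pi i}\,\vartheta'(\tau_1,u_1)\,\vartheta_*'(\tau_2,u_2)+O(z^2).$$
Their gradients at $u=0$ are units times $x+\rho_*zy$, where $2\pi i\rho_*=(\vartheta_*''/\vartheta_*)(\tau_2,0)$ at $z=0$. Since $\wp+(\log\vartheta)''$ is constant in $u$, these three numbers are, up to an affine transformation, the values of $\wp(\tau_2,\cdot)$ at the half periods. The other three gradients are obtained by symmetry. Hence $\chi_{6,3}=p(x,zy)h(zx,y)$, where at $z=0$ the cubics define the elliptic curves with periods $\tau_2$ and $\tau_1$. So $C(\chi_{6,3})$ has order $v$, and $\nu(C)=C(\chi_{6,3})/\chi_5^a$ has order $v-a$.
\end{proof}

\begin{remark}\label{shift}
Let $C=C_{3,12}$ be the Jacobian of the sextic and its Hessian. It does not vanish at a simple root of the sextic, so $\min_i\ord_tC_i=0$. Without the terms $(b-2i)/4$ the formula would give order $-3$. But $C(x^3y^3)=0$, so $v>0$. In fact $\chi_5\,\nu(C)$ is the holomorphic form of weight $(12,2)$ in \cite{CG1}.
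\end{remark}

\end{document}
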